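# Sharp area law of mutual information in an interacting quantum field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The area law of quantum mutual information has been measured in a cold-atom simulator of a free field. For the interacting field realized by the same simulator, only a classical lower bound has been measured, and the general upper bounds diverge as a power of the ultraviolet cut-off. Here we determine the quantum mutual information of thermal states of the massive sine-Gordon model, up to an error per boundary point that depends on neither the cut-off nor the size of the system. It is the sum of a universal logarithm with coefficient $1/3$ and the classical mutual information of the phase pixels next to the boundary. The proof is non-perturbative and does not assume a spectral gap. It also shows that the mutual information of separated regions stays bounded in the continuum limit.

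---

The total correlation between two parts $A$ and $B$ of a quantum system in a state $\varrho$ is quantified by the mutual information (MI)

$$I(A:B)=S(\varrho_A)+S(\varrho_B)-S(\varrho_{AB}),\qquad S(\varrho)=-\mathrm{Tr}\,\varrho\ln\varrho . \tag{1}$$

In thermal equilibrium each von Neumann (vN) entropy in (1) is extensive. The area law states that the extensive parts cancel.

On a lattice, Wolf *et al.* [1] bounded the MI by the inverse temperature $\beta$ times the interaction energy across the boundary. For bounded spins, $\beta$ was improved to $\beta^{2/3}$ up to logarithms [2]. There are extensions to lattice bosons [3], refinements for high temperatures and Rényi entropies [4], and an area law for gapped bosonic ground states [5]. These results do not capture the continuum limit, where the energy of a bond grows as the inverse lattice spacing $1/a$. Replica and integrability arguments predict only a logarithm of $1/a$ [6], also for the sine-Gordon ground state [7]. Controlled results on the MI exist for free fields [8] and for the vacuum of conformal theories [9].

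On the experimental side, Tajik *et al.* [10] observed the area law in two tunnel-coupled superfluids in the Klein-Gordon regime. They reconstructed the covariance matrix of about seven modes and evaluated the Gaussian entropy formula. For a non-Gaussian state that formula overestimates each entropy [11] (the direction is misstated in Ref. [10]), and it bounds the MI from neither side [12]. Jarema *et al.* [13], following Ref. [14], reached the interacting regime by measuring the classical MI of the phase. This is a lower bound on (1), so it leaves open how large the quantum MI is.

In this work we prove matching upper and lower bounds on the quantum MI of the interacting field. The relative phase $\varphi$ and density $\delta\rho$ of the superfluids follow the sine-Gordon model [15], with sound velocity $c$, Luttinger parameter $K$ and phase healing length $l_C$. We place it on $N$ sites with spacing $a$, and set $q_x=\varphi_x/\gamma$, $p_x=\gamma a\,\delta\rho_x$ and $\gamma=\sqrt{\pi/K}$. In units of $\hbar c/a$,

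$$H=\tfrac12\,p^Tp+\tfrac12\,q^T(\mathcal L_N+\kappa^2)\,q-\lambda\sum_x\cos(\gamma q_x). \tag{2}$$

Here $q^T\mathcal L_Nq=\sum_{x<N}(q_{x+1}-q_x)^2$, which gives Neumann ends, and $\lambda\gamma^2=(a/l_C)^2$. The phase is real-valued, that is, unwrapped. The mass $\kappa=a/\xi>0$ makes the Gibbs state $\varrho$ normalizable and may be arbitrarily small. For $\lambda=0$, Eq. (2) is the Klein-Gordon model.

Two further lengths enter: the thermal length $l_T=\hbar c/k_BT$ and the renormalized healing length $l_R=l_C/\sqrt\alpha$, where $\alpha=\max_x\langle\cos\varphi_x\rangle$ is the coherence factor. Choose a pixel length $\ell=na$, with $n\ge1$ an integer, such that

$$\ell^{-2}\ge 4\,l_T^{-2}+l_R^{-2}+\xi^{-2}. \tag{3}$$

Divide the chain at $r$ boundary points into intervals of length at least $6\ell$, belonging alternately to $A$ and $B$.

At boundary point $i$, let $w_i^A$ and $w_i^B$ be non-negative weights of sum one on the $n$ nearest sites of $A$ and of $B$. They are obtained by sampling one fixed smooth bump function. Define the readings

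$$z_i^{A}=w_i^{A}\cdot q+\text{noise},\qquad z_i^{B}=w_i^{B}\cdot q+\text{noise}, \tag{4}$$

with independent standard Gaussian noises. Let $I_{\rm cl}$ be the Shannon MI between $Z_A=(z_i^A)_i$ and $Z_B=(z_i^B)_i$. It depends only on the equal-time statistics of the phase.

**Theorem 1.** *There is a constant $C$, depending only on the bump function, such that under condition (3)*

$$-Cr\;\le\; I(A:B)-\frac r3\ln\frac{\ell}{a}-I_{\rm cl}\;\le\; r\Delta,\qquad \Delta=C\,\frac{l_T}{\ell}+\frac{4K}{\pi}\,\frac{l_T\,\ell}{l_R^2}. \tag{5}$$

*The classical term satisfies $0\le I_{\rm cl}\le r\,[\ln(\xi/\ell)+C]$. If $A'\subset A$ and $B'\subset B$ are more than $2\ell$ away from every boundary point, then*

$$I(A':B')\le I_{\rm cl}+r\Delta . \tag{6}$$

No volume appears in these bounds, so (5) is an area law. For comparison, the bound of Ref. [1] reads $I\le(l_T/a)\sum\langle q_xq_{x+1}\rangle$, summed over the cut bonds. Theorem 1 replaces this power of $1/a$ by a logarithm, and the lower bound shows that the coefficient is optimal. The coupling enters only through $l_R$, so the bare coupling $l_C^{-2}$ may diverge as $a\to0$, as renormalization of the cosine requires. At fixed physical lengths, the bound (6) for separated regions is independent of $a$.

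The coefficient $1/3$ is the one predicted in Ref. [6]. To our knowledge, its proof for an interacting thermal field is new, as is the identification of the remaining term with $I_{\rm cl}$. This identification is a converse to the lower bound used in Ref. [13]. Phase histograms determine the quantum MI up to a bounded error, without density measurements or tomography. If $l_T\lesssim\min(\xi,l_R,l_R/\sqrt K)$ and $\ell$ is comparable to $l_T$, then $\Delta$ is an absolute constant, however large $\xi$ is.

The upper bound rests on the Gibbs variational principle, as in Ref. [1]. The trial state $\varrho_A\otimes\varrho_B$ used there is expensive because it breaks the short-distance vacuum entanglement. We repair it by exchanging the field near each boundary point with an auxiliary vacuum. The exchange costs an energy that is independent of the cut-off, and the entropy it removes is that of two vacuum half-lines. The same exchange gives the lower bound.

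Reference [10] also discusses the saturation of the MI at high temperature and fixed cut-off. This persists for every interaction strength.

**Theorem 2.** *Let $a\ge l_T/2$ and let $A,B$ be any partition of the chain with $r$ cut bonds. In (4), take $w\cdot q=\sqrt{l_T/a}\;q_x$, where $x$ is the site adjacent to the cut. Then $I_{\rm cl}\le I(A:B)\le I_{\rm cl}+Cr$ and $I_{\rm cl}\le r\ln(1+\xi/a)$.*

The results have limits. We have not evaluated $C$, so (5) is a scaling law and does not supply a numerical error bar. The length $\ell$ lies below the optical resolution of Ref. [10], although wider pixels of length $\ell'$ change $I_{\rm cl}$ by at most $r\ln(C\ell'/\ell)$, as shown below. The lower bound is uniform as $T\to0$, but $\Delta$ grows as $1/T$.

Removing this growth would give a ground-state area law for the continuum theory. Two other open problems are the decay of (6) with distance and the strictly compact model with $\kappa=0$.

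## Supplemental Material

### Conventions and quoted results

Put $t=a/l_T$, $\mu=1/n$ and $M^2=\lambda\gamma^2\alpha$. Then $\varrho\propto e^{-H/t}$, and (3) reads $\mu^2\ge4t^2+M^2+\kappa^2$. Constants $C$ and $O(\cdot)$ depend only on fixed profile functions and may change from line to line.

We write $Q_{xy}=\langle q_xq_y\rangle$ and $P_{xy}=\langle p_xp_y\rangle$. The states for which we use these matrices are even under $q\to-q$ and have real kernels. Their means and symmetrized $q$–$p$ correlations therefore vanish.

Near a boundary point we label the sites so that it lies between $0$ and $1$, and set $W_j=\{-jn+1,\dots,jn\}$. The window $W_6$ lies inside the chain, and the windows $W_3$ of different boundary points are disjoint. The halves of $W_1$ are $W^A$ and $W^B$.

Let $\nabla$ be the lattice difference, and let $\mathcal L=\nabla^T\nabla$ on $\mathbb Z$. Define $\Omega_N=(\mathcal L_N+\mu^2)^{1/2}$ and $\Omega=(\mathcal L+\mu^2)^{1/2}$. The latter has symbol $\omega(k)=(\mu^2+2-2\cos k)^{1/2}$. The auxiliary vacuum $\sigma$ is the ground state of $\frac12(p^Tp+q^T\Omega^2q)$ on $\mathbb Z$. In *vacuum units*, $\hat q=\Omega^{1/2}q$ and $\hat p=\Omega^{-1/2}p$, it has $\hat Q=\hat P=\frac12$.

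Besides standard entropy inequalities, we use two published results.

1. The state $\sigma$ has a half-line density matrix proportional to $\exp[-\varepsilon\sum_{j\ge1}(2j-1)b_j^\dagger b_j]$ [16]. Here $\varepsilon=\pi\mathbf K(\sqrt{1-k^2})/\mathbf K(k)$, where $\mathbf K$ is the complete elliptic integral and $k\in(0,1)$ solves $(1-k)^2=k\mu^2$. The Fock space thus factorizes at each bond, and the half-line entropy is [6]
$$S_0=\tfrac16\ln n+O(1). \tag{7}$$
2. For a state of $d$ modes, the differential entropies $h$ of position and momentum satisfy [17]
$$S\le h(q)+h(p)-d\ln2\pi . \tag{8}$$

### Covariance matrix of the sine-Gordon model in thermal equilibrium

The first lemma combines the Coulomb-gas positivity used by Fröhlich and Park [18] with the Cramér–Rao inequality.

**Lemma 1.** *In the state $\varrho$, $\langle e^{if\cdot q}\rangle\ge0$ for all real $f$, and*

$$Q\le\frac{\Omega_N}{2(\mathcal L_N+\kappa^2)},\qquad P\le\frac{\Omega_N}{2}. \tag{9}$$

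*Proof.* By the Feynman–Kac formula, $\varrho$ is represented by paths of period $1/t$. Their law is the Gaussian measure $\mathbb E_0$ with covariance $D_0=(-\partial_\tau^2+\mathcal L_N+\kappa^2)^{-1}$, reweighted by $e^V$, where $V=\lambda\sum_x\int\cos(\gamma q_x)\,d\tau$. Expanding the exponential writes $e^V$ as a superposition of functions $e^{i(g,q)}$ with positive weights. Each of these has a positive Gaussian mean. This proves the first claim.

It also gives $\mathbb E_0e^{V(q+u)}\le\mathbb E_0e^{V(q)}$ for every shift $u$. Completing the square, we obtain

$$\langle e^{(f,q)}\rangle=e^{(f,D_0f)/2}\;\frac{\mathbb E_0e^{V(q+D_0f)}}{\mathbb E_0e^{V(q)}}\le e^{(f,D_0f)/2}.$$

Hence the interacting covariance $D$ satisfies $D\le D_0$.

For smooth $u$, let $F_u=(u,D_0^{-1}q)-\partial_uV$. Integration by parts gives

$$\langle(f,q)F_u\rangle=(f,u),\qquad \langle F_u^2\rangle=\langle\partial_uF_u\rangle\le(u,(D_0^{-1}+M^2)u).$$

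The Cauchy–Schwarz inequality with $u=(D_0^{-1}+M^2)^{-1}f$ yields $D\ge(D_0^{-1}+M^2)^{-1}$.

In terms of Matsubara frequencies $\nu\in2\pi t\mathbb Z$, we have $Q=t\sum_\nu D(\nu)$. Since $p=i[H,q]$, also $P=t\sum_\nu[1-\nu^2D(\nu)]$. With $E_0^2=\mathcal L_N+\kappa^2$ and $E_1^2=E_0^2+M^2$, summation gives

$$Q\le\frac{\coth(E_0/2t)}{2E_0},\qquad P\le\frac{E_1}{2}\coth\frac{E_1}{2t}. \tag{10}$$

Finally, use $E\coth(E/2t)\le\sqrt{E^2+4t^2}$ and (3). ∎

### Phase readings

Let $w,w'$ be pixel weights of width at least $n$, supported in a common interval of $n'$ sites. Then $f=w-w'$ has $|f|^2\le C/n$, and $f=\nabla^Tg$ with $|g|^2\le n'$. By (9) and $\Omega_N\le\mathcal L_N^{1/2}+\mu$,

$$f^TQf\le\tfrac12\left(|f||g|+\mu|g|^2\right)\le Cn'/n. \tag{11}$$

In particular $\mathrm{Var}(z_i^A-z_i^B)\le C$. For $Z=(Z_A,Z_B)$ this gives

$$h(Z)=I_{\rm cl}+h(Z_A|Z_B)+h(Z_B|Z_A)\le I_{\rm cl}+Cr. \tag{12}$$

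Next, (9) implies $\|Q\|\le\mu/2\kappa^2$, so

$$\langle (z_i^A)^2\rangle\le C\mu^2/\kappa^2=C\xi^2/\ell^2 . \tag{13}$$

Since $I_{\rm cl}\le I(Z_A:q)\le\frac12\sum_i\ln\langle(z_i^A)^2\rangle$, the bound on $I_{\rm cl}$ in Theorem 1 follows.

For readings $Z'_A,Z'_B$ from wider pixels of length $\ell'$,

$$I_{\rm cl}-I'_{\rm cl}=h(Z_A|Z'_A)-h(Z'_A|Z_A)-h(Z_A|Z_B)+h(Z'_A|Z'_B).$$

Each conditional entropy is positive because of the noise, and is at most $\frac r2\ln(C\ell'/\ell)$ by (11). This proves the statement on resolution in the main text.

To realize a reading as a quantum measurement, take a pure Gaussian pointer with position variance $1$ and momentum variance $1/4$. Shift its position by $w\cdot q$ and read it. This operation is local to $A$ or to $B$. On average it applies a Gaussian momentum kick of covariance $ww^T/4$. It therefore preserves the distribution of $q$, costs energy $|w|^2/8$, and does not decrease $S(\varrho_A)$ or $S(\varrho_B)$.

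Let $\varrho^z$ be the state conditioned on all outcomes, and let $\mathbb E$ denote the average over them. The Holevo information of this ensemble is at most the entropy of the pointers, as one sees by purifying $\varrho$. The pointer momenta are unchanged by the coupling, so (8) bounds that entropy by $h(Z)$. Hence

$$S(\varrho_X)\le\mathbb E\,S(\varrho_X^z)+h(Z),\qquad X=A,B. \tag{14}$$

### Smooth exchange of two fields

We need a unitary that exchanges two chains inside a window, is strictly local, and barely disturbs the vacuum. The construction draws on localization in Fock space [19] and on the local flip of two copies of a field theory [20].

Call a function $\chi$ on $\mathbb Z$ *slow* if $|\nabla^j\chi|\le C_jn^{-j}$ for all $j\ge0$. Call a matrix *smooth* if, for all $i,j,m\ge0$,

$$|\nabla_x^i\nabla_y^j\mathcal R_{xy}|\le C_{ijm}\,n^{-1-i-j}\,(1+|x|/n+|y|/n)^{-m}.$$

The symbol $\mathcal R$ stands for any smooth matrix and may change between occurrences.

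For real $s$, differentiation gives $|\partial_k^m\omega^s|\le C\omega^{s-m}\le Cn^m\omega^s$. Integrating by parts $m$ times bounds the convolution kernel:

$$|\nabla^j(n\Omega)^s(x)|\le Cn^{-1-j}(n/|x|)^m\qquad(x\ne0,\ m>s+j+1). \tag{15}$$

We use three rules.

**(R1)** Smoothness is preserved under multiplication, on either side, by a slow function, by $x/n$, or by $(n\Omega)^s$. Moreover, $\mathcal R\,O\,\mathcal R$ is smooth if $\|O\|\le C$.

The first two cases follow from the Leibniz rule. For the third, smoothness is equivalent to the bounds $Cn^{1+i+j}[n^2\omega(k)\omega(k')]^{-m}$ on the derivatives $\partial_k^i\partial_{k'}^j$ of the Fourier transform, for all $i,j,m$. Multiplication by $(n\omega)^s$ preserves this family of bounds. The last statement follows from Cauchy–Schwarz applied to rows and columns.

**(R2)** If $\chi_1,\chi_2$ are slow and $|x-y|\ge(n+|x|+|y|)/C$ for $x,y$ in their respective supports, then $\chi_1(n\Omega)^s\chi_2$ is smooth. This follows from (15).

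**(R3)** The $j$-th singular value of a smooth matrix is at most $C/j^2$.

Indeed, $O=(1+x^2/n^2)^{-1}(n\Omega)^{-2}$ has squared Hilbert–Schmidt norm $\sum_x(1+x^2/n^2)^{-2}\int(n\omega)^{-4}dk/2\pi\le C$. Its singular values are therefore at most $Cj^{-1/2}$. Now write $\mathcal R=O^4(O^{-4}\mathcal R)$, where the last factor is bounded by (R1).

**Lemma 2.** *Let $J$ be an interval of $n$ sites within $O(n)$ of the origin. There is a linear point transformation of two chains $(q,q')$ with these properties:*

1. *It does not mix $J$ with its complement.*
2. *It is the identity to the left of $J$, and $(q_x,q'_x)\mapsto(-q'_x,q_x)$ to the right.*
3. *In vacuum units, it acts on positions and on momenta as a sitewise rotation by a slow angle $\theta_x$, plus smooth matrices. Its inverse does the same with $-\theta_x$.*

*Proof.* Take $J=\{1,\dots,n\}$. Choose a slow $\theta$ equal to $0$ for $x\le2n/5$ and to $\pi/2$ for $x\ge3n/5$. Choose a slow partition of unity $\eta_-+\eta+\eta_+=1$, with supports in $x\le n/5$, in $J$, and in $x\ge4n/5$, respectively. Define

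$$Y_0=\Omega^{-1/2}\theta\,\Omega^{1/2},\qquad F=Y_0-\theta,\qquad Y=\theta+\eta F\eta,$$

$$G=\begin{pmatrix}\cos Y&-\sin Y\\ \sin Y&\cos Y\end{pmatrix}.$$

Positions transform with $G$. Momenta transform with $(G^{-1})^T$, which is $G$ with $Y$ replaced by $Y^T$. Properties 1 and 2 are immediate.

We have $Y_0-Y=(\eta_-+\eta_+)F+\eta F(\eta_-+\eta_+)$. With $\theta_-=0$ and $\theta_+=\pi/2$,

$$\eta_\pm F=\eta_\pm\Omega^{-1/2}(\theta-\theta_\pm)\Omega^{1/2},\qquad F\eta_\pm=\Omega^{-1/2}(\theta-\theta_\pm)\Omega^{1/2}\eta_\pm .$$

By (R1) and (R2), $Y-Y_0$ is smooth.

Multiplication by $\theta$ is uniformly bounded in both norms $|f|$ and $|\Omega f|$. Interpolation gives $\|Y_0\|\le C$, and hence $\|Y\|\le C$. Apply Duhamel's formula twice. It expresses $e^{\pm iY}-e^{\pm iY_0}$ through integrals, over bounded ranges, of

$$e^{iu_1Y_0}\,\mathcal R\,e^{iu_2Y_0}\quad\text{and}\quad e^{iu_1Y_0}\,\mathcal R\,e^{iu_2Y}\,\mathcal R\,e^{iu_3Y_0}.$$

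Since $e^{iuY_0}=\Omega^{-1/2}e^{iu\theta}\Omega^{1/2}$, these are smooth by (R1). Finally, $\Omega^{1/2}Y_0\Omega^{-1/2}=\Omega^{-1/2}Y_0^T\Omega^{1/2}=\theta$, which gives property 3. The inverse corresponds to $-Y$. ∎

For $j=1$ or $3$, apply Lemma 2 on the left component of $W_{j+1}\setminus W_j$, followed by its inverse on the right component. The resulting unitary $U_j$ acts only on $W_{j+1}$ and exchanges the chains on $W_j$. It is a product of a unitary on $x\le0$ and one on $x\ge1$. In vacuum units its matrices have the form

$$\begin{pmatrix}\mathsf c+\mathcal R&-\mathsf s+\mathcal R\\ \mathsf s+\mathcal R&\mathsf c+\mathcal R\end{pmatrix},\qquad \mathsf c=\cos\theta,\quad\mathsf s=\sin\theta, \tag{16}$$

where $\theta$ is now slow and supported in $W_{j+1}$.

### Entropy of states close to the vacuum

Call a state $\tau$ on the Fock space of $\sigma$ *near-vacuum* if $\hat Q,\hat P\le\frac12+\Xi$ for some $\Xi\ge0$ with eigenvalues $\Xi_j\le C/j^2$. It need not be Gaussian.

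**Lemma 3.** *If $\tau$ is near-vacuum and $X$ is an interval, a half-line or $\mathbb Z$, then $|S(\tau_X)-S(\sigma_X)|\le C$. Moreover, $\hat Q-\frac12$ and $\hat P-\frac12$ have trace norm at most $C$.*

*Proof.* Let $\zeta$ be the Gaussian state with $\hat Q=\hat P=\frac12+\Xi$. Its entropy is

$$S(\zeta)=\sum_j\left[(1+\Xi_j)\ln(1+\Xi_j)-\Xi_j\ln\Xi_j\right]\le C.$$

Consider two operations: applying a random displacement, and replacing a state by the Gaussian state with the same covariance. The entropy gained in $X$ is an averaged relative entropy in the first case and a relative entropy in the second. By monotonicity, the gain in $X$ lies between zero and the gain in the whole chain.

The state $\zeta$ is obtained from $\sigma$ by the first operation. It is obtained from $\tau$ by the second followed by the first. Thus both $S(\sigma_X)$ and $S(\tau_X)$ lie in $[S(\zeta_X)-S(\zeta),\,S(\zeta_X)]$.

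The uncertainty relation $\hat Q+\hat P\ge1$ gives $-\Xi\le\hat Q-\frac12\le\Xi$, and likewise for $\hat P$. This bounds the trace norms by $\mathrm{Tr}\,\Xi$. It also shows that the displacements above have trace-class covariance, so they act on the Fock space. ∎

As a first application, let $X$ be $W^A$, $W^B$ or $W_1$, and let $X_<$ and $X_>$ be the half-lines on either side. Apply Lemma 2 to $\sigma\otimes\sigma$ with $J\subset X$. Each output chain has $\hat Q,\hat P=\frac12+\mathcal R$, so by (R3) and Lemma 3 its entropy is at most $C$. The modes $X_<$ and $X_>$ of the first copy end up in different chains, whence $I(X_<:X_>)_\sigma\le C$.

Purity now gives $S(\sigma_X)=2S_0-I(X_<:X_>)_\sigma=2S_0+O(1)$. Therefore

$$I(W^A:W^B)_\sigma=2S_0+O(1). \tag{17}$$

### The thermal state near a boundary point

Fix a boundary point and write $w=w_i^A$. Let $\tilde\varrho$ be obtained from $\varrho^z$ by shifting every $q_x$ by $-z_i^A$ and averaging over the outcomes. This removes the large fluctuations of the overall phase.

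**Lemma 4.** *Apply $U_1$ or $U_3$ to $\tilde\varrho\otimes\sigma$. The resulting state $\tau$ of the auxiliary chain is near-vacuum.*

*Proof.* Let $\mathbf 1$ be the constant vector and $\Pi=1-\mathbf 1w^T$. Then $\tilde Q=\Pi Q\Pi^T+\mathbf 1\mathbf 1^T$, and $\tilde P$ equals $P$ plus the kick covariances. We first show that, as quadratic forms on $W_4$,

$$\tilde Q\le\tfrac12\Omega^{-1}+\mu^2\Omega^{-3}+n\mathcal R,\qquad\tilde P\le\tfrac12\Omega+\mu\mathcal R. \tag{18}$$

By (9), $Q-\frac12\Omega_N^{-1}\le\mu^2/[2\Omega_N(\mathcal L_N+\kappa^2)]$. Splitting the spectrum at $\mathcal L_N=\mu^2$ gives

$$Q\le\tfrac12\Omega_N^{-1}+\mu^2\Omega_N^{-3}+Q_{\rm low},\qquad Q_{\rm low}=\frac{\mu\,1_{\{\mathcal L_N\le\mu^2\}}}{2(\mathcal L_N+\kappa^2)}.$$

Insert a slow cut-off that equals one on $W_4$ and is supported in $W_5$. The kernel of $(n\Omega_N)^s$ is that of $(n\Omega)^s$ summed over Neumann images. These images lie at distance at least $2n$ and form two sequences of period $2N$. By (15), their total contribution is smooth.

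On the window, $\Pi-1$ is smooth, $\mathbf 1\mathbf 1^T$ has the form $n\mathcal R$, and the kick covariances have the form $\mu\mathcal R$. By (R1), this accounts for every term except $\Pi Q_{\rm low}\Pi^T$.

The matrix $\Pi$ annihilates the constant mode. The other modes in $Q_{\rm low}$ are normalized cosines $e_k$ with $0<k\le\pi\mu/2$. There are at most $N\mu/2$ of them, with weights at most $C\mu/k^2$. On $W_5$,

$$|\nabla^j\Pi e_k|\le CN^{-1/2}\,k\,n^{1-j}\qquad(j\ge0).$$

The $(i,j)$-th differences of $\Pi Q_{\rm low}\Pi^T$ are thus at most $C\,N\mu\cdot\mu\,N^{-1}n^{2-i-j}=Cn^{-i-j}$. This term has the form $n\mathcal R$, which proves (18).

Only the covariance on $W_4$ affects $\tau$. Passing to vacuum units and using (16) with $\mathsf c^2+\mathsf s^2=1$, we find

$$\hat Q_\tau\le\tfrac12+\mathsf s\,(n\Omega)^{-2}\,\mathsf s+\mathcal R,\qquad\hat P_\tau\le\tfrac12+\mathcal R.$$

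Dropping the two bonds that leave $W_4$ decreases $\mathcal L$ and so increases $(n\Omega)^{-2}=(1+n^2\mathcal L)^{-1}$. The Neumann spectrum on $W_4$ then bounds the $j$-th eigenvalue of $\mathsf s(n\Omega)^{-2}\mathsf s$ by $C/j^2$. Let $\Xi$ be the sum of this matrix and the absolute values of the two remainders. Rule (R3) and Weyl's inequalities complete the proof. ∎

Since $U_1$ moves $\tilde\varrho_{W_1}$ into the auxiliary chain, Lemmas 3 and 4 and Eq. (17) give

$$S(\tau)\le C,\qquad S(\tau_{x\le0}),\ S(\tau_{x\ge1})\le S_0+C,\qquad I(W^A:W^B)_{\tilde\varrho}\ge2S_0-C. \tag{19}$$

### Lower bound on the mutual information

Perform all readings and keep their outcomes. Let $\mathcal E$ consist of the record $Z$ and any set of sites outside the window $W_2$ of a given boundary point.

Shifting $W_2$ by $-z_i^A$ does not change $I(W^A:W^B|\mathcal E)$, because it is a product unitary controlled by $Z$. After this shift, $U_1$ moves $W^A$ into the auxiliary chain without acting on $\mathcal E$. Hence $I(W^A:\mathcal E)\le2S(\tau)\le C$. By the chain rule and (19),

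$$I(W^A:W^B|\mathcal E)\ge I(W^A:W^B)_{\tilde\varrho}-I(W^A:\mathcal E)\ge2S_0-C.$$

Strong subadditivity implies

$$I(X_1X_2:Y_1Y_2)\ge I(X_1:Y_1)+I(X_2:Y_2|X_1Y_1).$$

Start from $X_1=A'Z_A$ and $Y_1=B'Z_B$, and add the $r$ pairs $W^A,W^B$ one at a time. The readings are local, so data processing gives

$$I(A:B)\ge I(A'Z_A:B'Z_B)+r(2S_0-C). \tag{20}$$

The first term on the right is at least $I_{\rm cl}$. With (7), this is the lower bound in (5).

That term is also at least $I(A':B')$, since the readings leave $\varrho_{A'B'}$ unchanged. Thus (6) follows from (20) and the upper bound in (5), after enlarging $C$.

### Upper bound on the mutual information

For each outcome $z$, start from $\varrho_A^z\otimes\varrho_B^z$ and one copy of $\sigma$ per boundary point. At each point, shift the physical window $W_2$ by $-z_i^A$, apply $U_1$, and shift it back. Call the resulting state of the physical chain $\varrho_*^z$. The trial state is $\varrho_*=\mathbb E\,\varrho_*^z$.

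Assign each auxiliary half-line to the side, $A$ or $B$, with which it interacts. For fixed $z$, the operation is a product across the two sides. The marginals on either side are therefore the same as if the input had been $\varrho^z$. In particular, each averaged auxiliary half-line has the entropy bounded in (19). Subadditivity and concavity give

$$\mathbb E\,[S(\varrho_A^z)+S(\varrho_B^z)]\le\mathbb E\,S(\varrho_*^z)+r(2S_0+C). \tag{21}$$

On $W_1$, the output field is $z_i^A$ minus the input auxiliary field. Measuring $w_i^A\cdot q$ on $\varrho_*^z$ therefore estimates $z_i^A$ with mean square error $\frac12w^T\Omega^{-1}w\le C$. By (11), it also estimates $z_i^B$ with bounded mean square error. The Holevo bound yields

$$S(\varrho_*)-\mathbb E\,S(\varrho_*^z)\ge h(Z)-Cr. \tag{22}$$

The Gibbs variational principle gives $S(\varrho_*)\le S(\varrho)+t^{-1}\mathrm{Tr}\,H(\varrho_*-\varrho)$. Combining it with (14), (21), (22) and (12), we obtain

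$$I(A:B)\le I_{\rm cl}+r(2S_0+C)+t^{-1}\,\mathrm{Tr}\,H(\varrho_*-\varrho). \tag{23}$$

The next section proves

$$\mathrm{Tr}\,H(\varrho_*-\varrho)\le r\,(C\mu+4n\lambda\alpha). \tag{24}$$

We have $\mu/t=l_T/\ell\ge2$ and $4n\lambda\alpha/t=(4K/\pi)\,l_T\ell/l_R^2$. Equations (7), (23) and (24) then complete the proof of Theorem 1.

### Energy of the trial state

Every term of $H$, except the cut bonds, lies on one side. In the output, a cut bond involves only the input auxiliary field. We may therefore compute the energy with $\varrho^z$ as input in place of $\varrho_A^z\otimes\varrho_B^z$.

The readings cost at most $Cr\mu$. Different exchanges affect different terms of $H$, so it suffices to treat one of them.

*Kinetic and gradient terms.* These terms are invariant under uniform shifts. Their change is thus the one produced by $U_1$ on $\tilde\varrho\otimes\sigma$, which depends only on $\tilde\varrho_{W_3}$. Lemma 4 with $U_3$ provides a near-vacuum state on $\mathbb Z$ with exactly this marginal. We use that state as input.

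By (16), $U_1$ changes its covariance according to

$$\hat Q-\tfrac12\ \longmapsto\ (\mathsf c+\mathcal R)\left(\hat Q-\tfrac12\right)(\mathsf c+\mathcal R)^T+\mathcal R, \tag{25}$$

and likewise for $\hat P$. Both sides of (25) have trace norm at most $C$. Also, $\Omega\mathcal R$ is $\mu$ times a smooth matrix. Hence the change of $\frac12\langle p^Tp+q^T\Omega^2q\rangle$ is

$$\mathrm{Tr}\left[(\mathsf c\,\Omega\,\mathsf c-\Omega)\,\mathcal N\right]+O(\mu),\qquad\mathcal N=\tfrac12(\hat Q+\hat P-1)\ge0,\quad\mathrm{Tr}\,\mathcal N\le C.$$

Now $\mathsf c\Omega\mathsf c-\Omega\le\mathsf c\Omega\mathsf c+\mathsf s\Omega\mathsf s-\Omega$, and the right side has kernel $[\cos(\theta_x-\theta_y)-1]\,\Omega(x-y)$. The identity

$$\omega''=\frac{\mu^2\cos k-(1-\cos k)^2}{\omega^3}$$

gives $\int|\omega''|\,dk\le C$, and so $|\Omega(x)|\le C/x^2$. The absolute row sums of the kernel are at most

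$$C\sum_{d\ge1}\frac{\min(1,d^2/n^2)}{d^2}\le C\mu .$$

By the Schur test, the change of $\frac12\langle p^Tp+q^T\Omega^2q\rangle$ is at most $C\mu$.

Since $\|\Omega^{-1}\|=n$, Eq. (25) also shows that $\sum_x\langle\tilde q_x^2\rangle$ changes by $O(n)$, where $\tilde q=q-z_i^A$. Removing the auxiliary mass term therefore costs only $O(\mu^2n)=O(\mu)$. The kinetic and gradient energy increases by at most $C\mu$.

*Mass term.* Write $q_x^2=\tilde q_x^2+2z_i^A\tilde q_x+(z_i^A)^2$. The first part contributes $O(\kappa^2n)=O(\mu)$, and the last is unchanged. Before and after the exchange, $\sum_{x\in W_2}\tilde q_x$ has second moment at most $4n\,\|\Omega^{-1}\|\,\|\hat Q\|\le Cn^2$. By (13) and Cauchy–Schwarz, the cross term contributes at most $C\kappa^2(\mu/\kappa)\,n=C\kappa\le C\mu$.

*Cosine term.* Each output position is a linear combination of the original positions, the pointer noise and the auxiliary field. The last two are centred Gaussian variables independent of the first. By the positivity statement of Lemma 1, $\langle\cos\gamma q_x\rangle\ge0$ in the output. In the input it is at most $\alpha$. Only $4n$ sites are affected, so this term increases by at most $4n\lambda\alpha$.

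Adding the three contributions proves (24). ∎

### High temperatures

We prove Theorem 2, where $t\ge\frac12$. The inequality $I_{\rm cl}\le I(A:B)$ is data processing. Equation (10) does not rely on (3), and it gives

$$\langle(q_1-q_0)^2\rangle\le\sqrt{1+t^2}\le Ct,\qquad\langle q_x^2\rangle\le\frac{t}{\kappa^2}+\frac1{2\kappa}.$$

The first bound implies (12) for the new readings. The second implies $I_{\rm cl}\le\frac r2\ln(1+\kappa^{-1}+\kappa^{-2})\le r\ln(1+\xi/a)$.

No exchange is needed here. Take $\varrho_*^z=\varrho_A^z\otimes\varrho_B^z$. Equation (14) holds as before. So does (22), because $q_0/\sqrt t$ and $q_1/\sqrt t$ estimate the two readings with unit mean square error. Thus

$$I(A:B)\le I_{\rm cl}+Cr+t^{-1}\,\mathrm{Tr}\,H(\varrho_*-\varrho).$$

The readings cost energy $r/(4t)\le rt$. Apart from this, only the cut bonds change. With site $0$ in $A$, write

$$q_1-q_0=(q_1-\sqrt t\,z^B)+\sqrt t\,(z^B-z^A)+(\sqrt t\,z^A-q_0).$$

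Each term has second moment at most $Ct$ in the trial ensemble. The energy therefore increases by at most $Crt$, which proves Theorem 2. ∎

## References

[1] M. M. Wolf, F. Verstraete, M. B. Hastings and J. I. Cirac, Phys. Rev. Lett. **100**, 070502 (2008).

[2] T. Kuwahara, Á. M. Alhambra and A. Anshu, Phys. Rev. X **11**, 011047 (2021).

[3] M. Lemm and O. Siebert, Quantum **7**, 1083 (2023).

[4] A. Yousefi and A. T. Rezakhani, arXiv:2609.32329; C. H. M. Shiu and Y. Huang, arXiv:2612.48681.

[5] D. Kim and T. Kuwahara, Nat. Commun. **17**, 7294 (2026).

[6] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[7] O. A. Castro-Alvaredo and B. Doyon, arXiv:0802.4231; E. Ercolessi, S. Evangelisti and F. Ravanini, Phys. Lett. A **374**, 2101 (2010).

[8] H. Bernigau, M. J. Kastoryano and J. Eisert, arXiv:1301.5646; D. Katsinis and G. Pastras, arXiv:1907.08508.

[9] R. Longo and F. Xu, Adv. Math. **337**, 139 (2018); F. Xu, arXiv:2612.01718.

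[10] M. Tajik *et al.*, Nat. Phys. **19**, 1022 (2023). Our comments refer to the version arXiv:2206.10563.

[11] M. M. Wolf, G. Giedke and J. I. Cirac, Phys. Rev. Lett. **96**, 080502 (2006).

[12] J. Park, J. Lee, S.-W. Ji and H. Nha, arXiv:1711.06852.

[13] M. T. Jarema, M. Tajik, J. Schmiedmayer, S. Weinfurtner and T. Haas, arXiv:2510.13783.

[14] T. Haas, arXiv:2404.12320.

[15] V. Gritsev, A. Polkovnikov and E. Demler, Phys. Rev. B **75**, 174511 (2007); T. Schweigler *et al.*, Nature **545**, 323 (2017).

[16] I. Peschel and M.-C. Chung, J. Phys. A **32**, 8419 (1999); cond-mat/9906224, Eqs. (19) and (20).

[17] R. L. Frank and E. H. Lieb, Ann. Henri Poincaré **13**, 1711 (2012).

[18] J. Fröhlich and Y. M. Park, Commun. Math. Phys. **59**, 235 (1978).

[19] J. Dereziński and C. Gérard, Rev. Math. Phys. **11**, 383 (1999); C. Hainzl, M. Lewin and J. P. Solovej, Adv. Math. **221**, 488 (2009).

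[20] C. D'Antoni and R. Longo, J. Funct. Anal. **51**, 361 (1983).
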